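\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\elaw}{\stackrel{d}{=}}

\begin{document}

\title[Unimodality of self-similar hitting times]
{Unimodality of hitting times for stable and self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential functional of a possibly killed L\'evy process is shown to be unimodal whenever the L\'evy measure has a non-increasing density on the positive half-line. Equivalently, the corresponding positive self-similar Markov process hits zero at a unimodal time. In particular, the first passage times of all strictly stable processes are unimodal, which solves a problem of Letemplier and Simon. We also strengthen their theorem on the time $\tau$ at which a strictly $\alpha$-stable process hits a point: $\tau^r$ is unimodal for $0<r\le 1+1/\alpha$, this bound is sharp, and we determine when $\log\tau$ has a log-concave density. Two counterexamples show that unimodality extends neither to all positive self-similar Markov processes nor to all stable processes with drift.
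\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A law on the real line is unimodal when its distribution function is convex to the left of some point and concave to the right of it. This property is preserved by weak limits. It holds for all self-decomposable laws, by Yamazato's theorem \cite{Y}, and for the hitting times of one-dimensional diffusions, by a theorem of R\"osler \cite{R} which was refined in \cite{JS}.

Among processes with jumps, the basic example is a strictly $\alpha$-stable L\'evy process $\{X_t,\,t\ge0\}$ started at zero, with positivity parameter $\rho=\PP[X_1\ge0]$. Set
$$\tau=\inf\{t>0,\ X_t=1\}\qquad\text{and}\qquad T=\inf\{t>0,\ X_t>1\}.$$
The time $\tau$ is finite when $1<\alpha\le2$, in which case $1-1/\alpha\le\rho\le1/\alpha$. After a partial result of Simon \cite{S1}, Letemplier and Simon \cite{LS1} proved that $\tau$ is always unimodal. This is not an instance of Yamazato's theorem, since Wang and Yin \cite{WY} have shown that $\tau$ is not self-decomposable when $\rho=1/2$ and $\alpha<2$. The proof in \cite{LS1} rests on an explicit factorization into Gamma and Kanter random variables, and the corresponding question for $T$ was stated as an open problem in \cite{LS2}.

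Our first result requires no explicit formula. Let $\xi$ be a real L\'evy process with lifetime $\zeta\le\infty$, which is either killed at a positive rate or drifts to $-\infty$, and let
$$I=\int_0^\zeta e^{\xi_t}\,dt.$$
By Lamperti's representation \cite{La}, these random variables are exactly the finite hitting times of zero of positive self-similar Markov processes started at one.

\begin{theorem}\label{T1}
Suppose that the L\'evy measure of $\xi$ has a non-increasing density on $(0,\infty)$, or more generally that this holds for the L\'evy measure of its ascending ladder height process. Then $I$ is unimodal.
\end{theorem}

The density may be zero, and nothing is assumed on the negative jumps, the drift, the Gaussian part or the killing rate. The conclusion is classical when $\xi$ is unkilled and has no negative jumps, because $I$ is then self-decomposable; see \cite{BY2}. When $\xi$ has no positive jumps, Pardo, Patie and Savov \cite{PPS} obtained it under the assumption that the functional of the descending ladder height process is unimodal. Sufficient conditions for $I$ to have a monotone density are given in \cite{PS1}.

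\begin{corollary}
Let $X$ be any strictly $\alpha$-stable process, $0<\alpha\le2$, and let $q\in\RR$. The random variable
$$\cA_q=\int_0^T(1-X_t)^q\,dt$$
is unimodal whenever it is a.s.\ finite. In particular $T$ is unimodal, unless $-X$ is a subordinator and $T=\infty$.
\end{corollary}

This settles the problem of \cite{LS2}, which was posed for all $q$. It was shown there that $\log T$ is self-decomposable, and the parameters for which $\cA_q$ has a non-increasing density were identified, extending a result of \cite{PS1}.

We next return to $\tau$. We leave aside the case $\rho=1/\alpha$, where $\tau$ is a positive stable random variable, whose powers are studied in \cite{S2}.

\begin{theorem}\label{T2}
Let $1<\alpha<2$ and $1-1/\alpha\le\rho<1/\alpha$.
\begin{itemize}
\item[(a)] The random variable $\tau^r$ is unimodal for every $0<r\le1+1/\alpha$, and so is $\log\tau$.
\item[(b)] The density of $\log\tau$ is log-concave if and only if $\rho\alpha\le1/2$. In this case $\tau^r$ is unimodal for every real $r\neq0$.
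\item[(c)] If $\rho\alpha>1/2$, then $\tau^r$ is not unimodal for any $r>1+1/\alpha$ close enough to $1+1/\alpha$.
\end{itemize}
\end{theorem}

The theorem of \cite{LS1} is the case $r=1$ of (a). By \cite{CT}, the log-concavity in (b) means that $\tau$ is multiplicatively strongly unimodal: multiplying any unimodal random variable by an independent copy of $\tau$ gives a unimodal random variable.

One would like to remove the hypothesis of Theorem \ref{T1} altogether, and to remove the word ``strictly'' from the theorem of \cite{LS1}. Neither is possible.

\begin{theorem}\label{T3}
{\rm (a)} There is a L\'evy process $\xi$ drifting to $-\infty$ for which $I$ is not unimodal.

{\rm (b)} For every $\alpha\in(1,2)$, there is an $\alpha$-stable L\'evy process with drift and a point whose hitting time, conditioned to be finite, is not unimodal.
\end{theorem}

The proof of Theorem \ref{T1} carries Yamazato's scheme over to a multiplicative setting. The factorization of \cite{PPS,PS2} splits $I$ into two one-sided factors. After approximation, the density of each factor solves a delay equation in the logarithmic variable. It differs from the equation of a one-sided self-decomposable density only in that a coefficient $x$ becomes $e^x-1$ or $1-e^{-x}$, and we observe that the arguments of Wolfe \cite{W} and Yamazato \cite{Y} survive this change. Theorem \ref{T2} follows from the same analysis, once $\tau$ has been expressed through exponential functionals of subordinators. The counterexamples are given last.

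\section{Proofs}

Products and quotients of random variables are always independent. The letter $C$ denotes positive constants which may change from line to line. We call a function unimodal if it is first non-decreasing and then non-increasing.

\subsection{Two lemmas on unimodal functions}

Let $\cY$ be the set of non-zero integrable $C^1$ functions $u:\RR\to[0,\infty)$ which, for some $m\in\RR$, are log-concave on $(-\infty,m]$ and non-increasing on $[m,\infty)$. Decreasing $m$ if necessary, we may assume that $u$ is non-decreasing on $(-\infty,m]$. The class $\cY$ is invariant under increasing affine changes of variable. The first lemma is essentially that of \cite{Y}. We include a proof because our functions need not be supported by a half-line.

\begin{lemma}\label{L1}
If $u,v\in\cY$, then $w(x)=\int_\RR u(x+y)v(y)\,dy$ is unimodal.
\end{lemma}

\begin{proof}
By translation we assume that $m=0$ for both functions, and that this is a point of maximum. Since $u'$ is integrable and $v$ is bounded and continuous,
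$$w'(x)=\int_\RR u'(y)\,v(y-x)\,dy.$$
Fix $x\ge0$ and $\delta>0$. The quantity
$$v(z-\delta)\,v(-x)-v(z)\,v(-x-\delta)$$
is non-positive for $z\le-x$ and non-negative for $z\ge-x$. For $z\le0$, this is the log-concavity of $v$. For $z>0$, it follows from the case $z=0$ and from the inequality $v(z-\delta)v(0)\ge v(z)v(-\delta)$, which holds because $v(z-\delta)\ge\min\{v(z),v(-\delta)\}$ and $v(0)=\max v$. Taking $z=y-x$ and integrating against $u'(y)$, we get
$$v(-x)\,w'(x+\delta)\le v(-x-\delta)\,w'(x).$$
Hence $w'(x)\le0$ implies $w'(x+\delta)\le0$ when $v(-x)>0$. When $v(-x)=0$, we have $v(y-x-\delta)=0$ for $y\le0$, so that $w'(x+\delta)\le0$ as well.

Exchanging $u$ and $v$ shows in the same way that, for $x\le0$, $w'(x)\ge0$ implies $w'(x-\delta)\ge0$. Whatever the sign of $w'(0)$, these two implications exclude that $w'(x_1)<0<w'(x_2)$ with $x_1<x_2$.
\end{proof}

For $\omega(x)=x$, the next lemma goes back to \cite{W,Y}.

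\begin{lemma}\label{L2}
Let $u\in C^1(\RR)$ be integrable, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Suppose that
$$\omega(x)\,u'(x)=\kappa\,u(x)-\sum_{i=1}^n c_i\,u(x-y_i),\qquad x>0,$$
where $n\ge1$, the constants $\kappa,c_i,y_i$ are positive, and $\omega\in C^1(0,\infty)$ satisfies $\omega>0$ and $\omega'>0$. Then $u\in\cY$.
\end{lemma}

\begin{proof}
On $(0,\infty)$, set $\ell=u'/u$ and $S(x)=\sum_i c_i\,u(x-y_i)/u(x)$. Then $\omega\ell=\kappa-S$, so that $\ell$ is $C^1$ and
\begin{equation}\label{ell}
\omega(x)\ell'(x)=-\omega'(x)\ell(x)-\sum_{y_i<x}c_i\,\frac{u(x-y_i)}{u(x)}\,\bigl(\ell(x-y_i)-\ell(x)\bigr).
\end{equation}
Let $y_*=\min y_i$. On $(0,y_*]$ we have $\ell>0$ and $\ell'<0$. Since $u$ is integrable, $\ell$ has a first zero $m>y_*$. If $\ell'$ had a first zero in $(y_*,m]$, the right-hand side of (\ref{ell}) would be negative at this point, which is absurd. Thus $\ell'<0$ on $(0,m]$. In particular $u$ is log-concave on $(-\infty,m]$, and $\ell<0$ just after $m$.

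Suppose that $\ell$ has a second zero $m'>m$. Then $u$ increases strictly on $[0,m]$ and decreases strictly on $[m,m']$. For every $y>0$ this gives
$$u(m'-y)\ge\min\{u(m-y),u(m')\}\ge\frac{u(m-y)\,u(m')}{u(m)},$$
and the last inequality is strict for $y=y_*$. Therefore $S(m')>S(m)$, whereas both numbers equal $\kappa$. Hence $\ell<0$ on $(m,\infty)$.
\end{proof}

\subsection{The case of finitely many jump sizes}

In this section $\xi$ is unkilled, and $\xi_t+t$ is a compound Poisson process with non-zero jump sizes $y_1,\dots,y_n$ occurring at rates $\lambda_1,\dots,\lambda_n$. We assume $\sum\lambda_iy_i<1$, so that $\xi$ drifts to $-\infty$, and we set $\Lambda=\sum\lambda_i$. Decomposing at the first jump, which has time $\sigma$ and size $\Delta$, we find
$$I-1\elaw e^{-\sigma}\,(e^{\Delta}I-1),$$
where $e^{-\sigma}$ has density $\Lambda s^{\Lambda-1}$ on $(0,1)$. The law of $I$ is thus absolutely continuous away from $1$. It has no atom at $1$ either, since $\PP[I=1]=\PP[I=e^{-\Delta}]=0$. Its density is
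\begin{equation}\label{dens}
p(t)=|t-1|^{\Lambda-1}\sum_{i=1}^n\lambda_i\,\EE\left[\,|e^{y_i}I-1|^{-\Lambda}\,;\ \frac{e^{y_i}I-1}{t-1}>1\right],\qquad t\neq1,
\end{equation}
and it is continuous on $(0,1)\cup(1,\infty)$. Differentiating, we obtain
\begin{equation}\label{ode}
(t-1)\,p'(t)=(\Lambda-1)\,p(t)-\sum_{i=1}^n\lambda_i\,e^{-y_i}\,p(te^{-y_i})
\end{equation}
at every $t\ne1$ such that $p$ is continuous at all the points $te^{-y_i}$. This is a special case of an equation of Carmona, Petit and Yor \cite{CPY}.

\begin{proposition}\label{P1}
Assume $\Lambda>2$. If all the $y_i$ are positive, then $x\mapsto p(e^x)$ belongs to $\cY$. If all the $y_i$ are negative, then $x\mapsto p(e^{-x})$ belongs to $\cY$.
\end{proposition}

\begin{proof}
In the first case, $I\ge1$ and $I$ is unbounded. By (\ref{dens}), $p$ vanishes on $(0,1)$, is positive on $(1,\infty)$, and equals $C(t-1)^{\Lambda-1}$ just to the right of $1$. With $p(1)=0$, it follows from $\Lambda>2$ and (\ref{ode}) that $p$ is $C^1$ on $(0,\infty)$. The function $u(x)=p(e^x)$ has integral $\EE[1/I]\le1$ and solves
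$$(1-e^{-x})\,u'(x)=(\Lambda-1)\,u(x)-\sum_i\lambda_i\,e^{-y_i}\,u(x-y_i).$$

In the second case, $I\le1$ and $I$ takes arbitrarily small values. As before, $p$ is $C^1$ on $(0,\infty)$, and it is positive exactly on $(0,1)$. Since $I\ge e^{\xi_1}$, the function $v(x)=p(e^{-x})$ has integral $\EE[1/I]\le\EE[e^{-\xi_1}]<\infty$. It solves
$$(e^{x}-1)\,v'(x)=(\Lambda-1)\,v(x)-\sum_i\lambda_i\,e^{|y_i|}\,v(x-|y_i|).$$
Lemma \ref{L2} applies to both equations.
\end{proof}

\subsection{The general case}

We first recall the factorization of $I$. The Wiener--Hopf identity reads
$$-\log\EE[e^{z\xi_1};\,\zeta>1]=\phi(z)\,\chi(-z),\qquad z\in{\rm i}\RR,$$
where the Bernstein functions $\phi$ and $\chi$ are the Laplace exponents of the descending and ascending ladder height processes. Our standing assumption on $\xi$ means that $\chi(0)>0$.

To any non-zero Bernstein function $\phi$, and to any Bernstein function $\chi$ with $\chi(0)>0$, correspond positive random variables $J_\phi$ and $Y_\chi$ such that
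\begin{equation}\label{mom}
\EE[J_\phi^{\,n}]=\frac{n!}{\phi(1)\cdots\phi(n)},\qquad
\EE[Y_\chi^{-n}]=\chi(0)\chi(1)\cdots\chi(n-1),\qquad n\ge1;
\end{equation}
see \cite{BY1,PS2}. The variable $J_\phi$ is the functional $I$ when $-\xi$ is a subordinator with Laplace exponent $\phi$, and $\EE[J_\phi^s]<\infty$ for all $s>-1$. It was proved in \cite{PPS,PS1} under additional hypotheses, and by Patie and Savov \cite{PS2} in full generality (see Theorem 2.4 therein), that
\begin{equation}\label{fact}
I\elaw J_\phi\times Y_\chi.
\end{equation}
Both sequences in (\ref{mom}) are $O(C^nn!)$, so they determine the laws. By the method of moments, $J_\phi$ is continuous in law with respect to pointwise convergence of $\phi$ on $(0,\infty)$, and $Y_\chi$ with respect to pointwise convergence of $\chi$ on $[0,\infty)$. Multiplying $\phi$ or $\chi$ by a constant divides the corresponding variable by this constant.

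\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Pi$ and $\mu$ be the L\'evy measures of $\xi$ and $\chi$. Vigon's identity (see \cite{V}, and the appendix of \cite{PS2} for killed processes) states that
$$\mu(y,\infty)=\int_{[0,\infty)}\Pi(y+z,\infty)\,U(dz),\qquad y>0,$$
where $U$ is the renewal measure of the descending ladder height process. If the right tail of $\Pi$ is convex, so is that of $\mu$. The first hypothesis of the theorem therefore implies the second, which we now assume.

Every Bernstein function is a pointwise limit on $(0,\infty)$ of finite sums $\sum\lambda_i(1-e^{-zy_i})$ with $\lambda_i,y_i>0$. Adding a small drift, we write $\phi=\lim\phi_k$, where each $\phi_k$ has the form
$$dz+\sum_i\lambda_i(1-e^{-zy_i}),\qquad 0<2d<\sum_i\lambda_i.$$
The variable $dJ_{\phi_k}$ falls under the second case of Proposition \ref{P1}, with jumps $-y_i$ and rates $\lambda_i/d$. Hence the density $p_k$ of $J_{\phi_k}$ is such that $x\mapsto p_k(e^{-x})$ belongs to $\cY$.

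To approximate $\chi$, set $\psi_y(z)=\int_0^y(1-e^{-zs})\,ds$. Since $\mu$ has a non-increasing density, there are a constant $d'\ge0$ and a measure $\nu$ on $(0,\infty)$ such that
$$\chi(z)=\chi(0)+d'z+\int\psi_y(z)\,\nu(dy).$$
Moreover $2y^{-2}\psi_y(z)\to z$ as $y\to0$. Thus $\chi=\lim\chi_k$ on $[0,\infty)$, where each $\chi_k$ is a finite sum
$$\chi(0)+\sum_i\lambda_i\psi_{y_i}(z)=D-\sum_i\lambda_i\int_0^{y_i}e^{-zs}\,ds,\qquad D=\chi(0)+\sum_i\lambda_iy_i,$$
with new positive parameters $\lambda_i,y_i$. We may assume $\sum\lambda_i>2D$. Indeed, adding the term $N\psi_{1/N^2}$ increases $\sum\lambda_i$ by $N$, and changes $D$ and $\chi_k$ by at most $1/N$. Now
$$z\,\chi_k(-z)/D=z-\sum_i(\lambda_i/D)(e^{zy_i}-1)$$
is the Wiener--Hopf factorization of the process with drift $-1$ and positive jumps $y_i$ at rates $\lambda_i/D$, which has a negative mean. Its descending factor is $z$, for which $J=1$. By (\ref{fact}), the exponential functional of this process is distributed as $DY_{\chi_k}$. By the first case of Proposition \ref{P1}, the density $\tilde p_k$ of $Y_{\chi_k}$ is such that $x\mapsto\tilde p_k(e^x)$ belongs to $\cY$.

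The density of $J_{\phi_k}\times Y_{\chi_k}$ at the point $e^x$ is
$$\int_\RR\tilde p_k(e^{x+y})\,p_k(e^{-y})\,dy,$$
which is unimodal by Lemma \ref{L1}. These products converge in law to $I$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
The process $1-X$ killed at $T$ is a positive self-similar Markov process. If $\xi$ is the L\'evy process in its Lamperti representation, the time change gives
$$\cA_q\elaw\int_0^\zeta e^{(\alpha+q)\xi_t}\,dt.$$
By \cite{CC}, the L\'evy measure of $\xi$ is the image of that of $-X$, restricted to $(-1,\infty)$, under $z\mapsto\log(1+z)$. For $y>0$, its density at $y$ and at $-y$ is therefore a non-negative multiple of
$$e^{-\alpha y}(1-e^{-y})^{-1-\alpha}\qquad\text{and}\qquad e^{-y}(1-e^{-y})^{-1-\alpha}$$
respectively. Both functions decrease, so Theorem \ref{T1} applies to $(\alpha+q)\xi$ for either sign of $\alpha+q$. If $q=-\alpha$ and $\cA_q$ is finite, then $\cA_q\elaw\zeta$ is exponential.
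\end{proof}

The next section uses the following by-product of the above approximation.

\begin{proposition}\label{P2}
Let $\phi$ be a non-zero Bernstein function such that $J_\phi$ has a $C^1$ density $p$ on $(0,\infty)$. Then $x\mapsto e^{-\theta x}p(e^{-x})$ belongs to $\cY$ for every $\theta>0$.
\end{proposition}

\begin{proof}
With $p_k$ as above, choose $m_k$ such that $p_k(e^{-x})$ is log-concave and non-decreasing for $x\le m_k$, and non-increasing for $x\ge m_k$. Along a subsequence, $m_k\to m\in[-\infty,\infty]$. Since $\PP[J_{\phi_k}\le t]\le te^{m_k}$ for $t\le e^{-m_k}$, tightness rules out $m=-\infty$. If $t\ne e^{-m}$, then $p_k$ is monotone in a fixed neighbourhood of $t$ for large $k$. Weak convergence and the continuity of $p$ then give $p_k(t)\to p(t)$.

It follows that $p(e^{-x})$ is log-concave for $x<m$ and non-increasing for $x>m$. The same is true of $e^{-\theta x}p(e^{-x})$, whose integral $\EE[J_\phi^{\theta-1}]$ is finite. This proves the claim when $m<\infty$. When $m=\infty$, it suffices to note that an integrable log-concave function is eventually non-increasing.
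\end{proof}

\subsection{Hitting times of points}

We now prove Theorem \ref{T2}. Set $a=1/\alpha\in(1/2,1)$ and $c=\rho\alpha\in[\alpha-1,1)$. For $0<b<1$, let $\Z_b$ be the positive stable variable with Laplace transform $e^{-\lambda^b}$, and let $\M_b=\Z_b^{-b}$. The density $f_b$ of $\M_b$ is smooth, and
$$\EE[\M_b^s]=\frac{\Gamma(1+s)}{\Gamma(1+bs)},\qquad s>-1.$$
As observed in \cite{BY1}, $\M_b\elaw J_\phi$ for the Bernstein function
$$\phi(z)=\frac{\Gamma(1+bz)}{\Gamma(1-b+bz)}=\frac{z}{\Gamma(1-b)}\int_0^\infty e^{-zx}(1-e^{-x/b})^{-b}\,dx,$$
so that Proposition \ref{P2} applies to $f_b$. We write $V^{(s)}$ for a variable whose law is proportional to $v^s\,\PP[V\in dv]$. In Section 2.3 of \cite{LS1}, it is deduced from the moment formula of \cite{KKPW} that, up to a constant factor which plays no role here,
\begin{equation}\label{tau}
\tau\elaw\left(\frac{\M_c}{\M_c}\right)^{(a)}\times\Z_a,
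\end{equation}
where the first factor has density $Ct^a/(t^2+2t\cos\pi c+1)$.

Let $g$ be the density of $\log\tau$. The density of $\tau^r$ at $e^{rx}$ is $|r|^{-1}e^{-rx}g(x)$, so we have to study the functions $e^{-rx}g(x)$.

\subsubsection*{The case $\rho\alpha\le1/2$}
By (\ref{tau}) we have $g=C\,u*h$, with
$$u(x)=e^{-ax}f_a(e^{-ax})\qquad\text{and}\qquad h(x)=\frac{e^{ax}}{\cosh x+\cos\pi c}.$$
Since $\cos\pi c\ge0$,
$$(\log h)''(x)=-\frac{1+\cos\pi c\,\cosh x}{(\cosh x+\cos\pi c)^2}<0,$$
and $h'/h$ takes its values in $(a-1,a+1)$.

If $r\notin(a-1,a+1)$, then $e^{-rx}h(x)$ is monotone, and hence so is $e^{-rx}g(x)$. If $r\in(a-1,a+1)$, then $y\mapsto e^{ry}h(-y)$ is log-concave and integrable, so it lies in $\cY$. Since $a+r>2a-1>0$, Proposition \ref{P2} shows that $e^{-rx}u(x)$ lies in $\cY$ too. By Lemma \ref{L1}, $e^{-rx}g(x)$ is then unimodal.

Thus, for every real $r$, the minimum of $\log g(x)-rx$ over any segment is attained at an endpoint. Taking for $r$ the slope of the chord of $\log g$ over this segment, we see that $\log g$ is concave. This proves (a) and (b) when $\rho\alpha\le1/2$.

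\subsubsection*{The case $\rho\alpha>1/2$}
Here $\rho\ge\max\{a/2,1-a\}\ge1/3$. We regroup the factors of (\ref{tau}) as
$$\tau\elaw\M_c^{(a)}\times\W,\qquad\text{where}\quad\W=(\M_c^{-1})^{(a)}\times\Z_a.$$
The main point is that the second factor is also governed by a subordinator.

\begin{proposition}\label{P3}
If $\rho\ge1/3$, there is a Bernstein function $\phi$ such that $(\W^{-1})^{(1)}\elaw J_\phi$.
\end{proposition}

\begin{proof}
For $z\ge0$ we have
$$\EE[\W^{-z}]=C\,\frac{\Gamma(1-a+z)\,\Gamma(1+\alpha z)}{\Gamma(1-\rho+cz)\,\Gamma(1+z)}.$$
In view of (\ref{mom}), it is enough to show that
$$\phi(z)=\frac{z\,\EE[\W^{-z}]}{\EE[\W^{-z-1}]}=\rho z\,\frac{\Gamma(c-\rho+cz)}{\Gamma(1-\rho+cz)}\,\frac{\Gamma(1+\alpha z)}{\Gamma(\alpha+\alpha z)}$$
is a Bernstein function. By the Beta integral, $\phi(z)/z$ is a positive multiple of the Laplace transform of $A*B$, where
$$A(x)=e^{-(1-a)x}(1-e^{-x/c})^{-c},\qquad B(x)=e^{-ax}(1-e^{-ax})^{\alpha-2},\qquad x>0.$$
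It therefore suffices to check that $A*B$ is non-increasing.

Set $\beta=\alpha-1$ and $V=e^{ax}-1$. The substitution $e^{ay}-1=sV$ gives
$$\int_0^xA(y)B(x-y)\,dy=\alpha\int_0^1\frac{H(sV)}{(1+V)^{\beta}}\;s^{-\beta}(1-s)^{\beta-1}\,ds,$$
where
$$H(v)=\Bigl(\frac{v}{1+v}\Bigr)^{\beta}\bigl(1-(1+v)^{-1/\rho}\bigr)^{-c}.$$
Fix $s\in(0,1)$ and write $v=sV\le V$. Then
\begin{align*}
V\frac{d}{dV}\log\frac{H(sV)}{(1+V)^\beta}
&=-\frac{\beta V}{1+V}+\frac{\beta}{1+v}-\frac{\alpha v}{(1+v)((1+v)^{1/\rho}-1)}\\
&\le\frac1{1+v}\left(\beta(1-v)-\frac{\alpha v}{(1+v)^{1/\rho}-1}\right).
\end{align*}
The quantity $((1+v)^\gamma-1)/\gamma$ increases with $\gamma>0$, and $1/\rho\le3$. Hence
$$\frac{\alpha v}{(1+v)^{1/\rho}-1}\ge\frac{c}{1+v+v^2/3}\ge\beta(1-v),$$
where the last inequality uses $c\ge\beta$ and $(1-v)(1+v+v^2/3)\le1$. The integrand is thus non-increasing in $V$, as required.
\end{proof}

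Let $p$ be the density of $(\W^{-1})^{(1)}$. The density of $\log\W$ is $Cp(e^{-x})$. It is smooth, because the characteristic function of $\log\Z_a$ decays exponentially. The density of $-\log\M_c^{(a)}$ is $Ce^{-(1+a)y}f_c(e^{-y})$. Consequently,
$$e^{-rx}g(x)=C\int_\RR\Bigl(e^{-r(x+y)}p(e^{-(x+y)})\Bigr)\Bigl(e^{-(1+a-r)y}f_c(e^{-y})\Bigr)\,dy.$$
For $0<r<1+a$, Propositions \ref{P2} and \ref{P3} show that both functions in brackets belong to $\cY$, and $\tau^r$ is unimodal by Lemma \ref{L1}. Letting $r\uparrow1+a$ in $\tau^r$, and $r\downarrow0$ in $(\tau^r-1)/r$, completes the proof of (a).

Finally, by (\ref{tau}) the density of $\tau$ is $t^aF(t)$, with
$$F(t)=C\,\EE\left[\frac{\Z_a^{-1-a}}{1+2(t/\Z_a)\cos\pi c+(t/\Z_a)^2}\right].$$
All negative moments of $\Z_a$ are finite and $-1<\cos\pi c<0$. Hence $F$ is $C^1$ on $[0,\infty)$, with $F(0)>0$ and $F'(0)>0$. Pick $0<t_1<t_2$ such that $F(t_1)<F(t_2)$. For $r=1+a+\eps$ with $\eps>0$, the density of $\tau^r$ at $t^r$ is $r^{-1}t^{-\eps}F(t)$. This function tends to infinity at zero, and for small $\eps$ it is larger at $t_2$ than at $t_1$. So $\tau^r$ is not unimodal, which is (c). In particular $g$ is not log-concave, and (b) is proved as well. \qed

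\subsection{Two counterexamples}

\begin{proof}[Proof of Theorem \ref{T3} (a)]
We perturb a density which has a flat piece. For $0\le\eps\le1/10$, let $\xi$ have drift $-1$, jumps $\log2$ at rate $1+9\eps/10$, and jumps $-\log2$ at rate $\eps$. This process drifts to $-\infty$ because $1.09\log2<1$. Let $I_\eps$ be its exponential functional and $p_\eps$ the density of $I_\eps$. Building all these processes from the same two Poisson processes, we see by dominated convergence that $I_\eps\to I_0$ a.s.\ as $\eps\to0$.

For $\eps=0$ we have $\Lambda=1$ and $I_0>1$. By (\ref{dens}) and (\ref{ode}), there is $K>0$ such that
$$p_0(t)=K\quad\text{on }(1,2],\qquad p_0(t)=K\bigl(1-\tfrac12\log(t-1)\bigr)\quad\text{on }[2,4).$$
Formula (\ref{dens}) also shows that $p_\eps(t)\to p_0(t)$ for every $t>1$.

Let now $1/2<s<1$. If $\xi$ has at most one negative jump before time $-\log(1-s)$, then $I_\eps\ge s/2$. Thus $\PP[2I_\eps<s]=O(\eps^2)$, and (\ref{dens}) yields
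$$\frac{p_\eps(s)}{\eps}\longrightarrow\EE\bigl[(1-I_0/2)^{-1};\ I_0<2s\bigr]=-2K\log(2-2s).$$
For $1<t<2$, equation (\ref{ode}) therefore gives
\begin{align*}
\frac{(t-1)\,p_\eps'(t)}{\eps}&=\frac{19}{10}\,p_\eps(t)-\frac{1+9\eps/10}{2\eps}\,p_\eps(t/2)-2p_\eps(2t)\\
&\longrightarrow K\Bigl(\log\bigl((2-t)(2t-1)\bigr)-\frac1{10}\Bigr).
\end{align*}
The limit is negative at $t=11/10$, since $\log1.08<1/10$, and positive at $t=5/4$, since $\log(9/8)>1/9$. For small $\eps>0$ we get $p_\eps'(11/10)<0<p_\eps'(5/4)$, and $I_\eps$ is not unimodal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (b)]
A process drifting downwards can reach a high level $x$ either after one large jump or by a steady climb. In our example these two mechanisms favour the different times $x/\alpha$ and $x/(\alpha-1)$, and we tune the rate of positive jumps so that both are visible.

Set $a=1/\alpha$. Let $N$ and $N'$ be independent spectrally negative strictly $\alpha$-stable processes with the same marginal densities $n_t(z)=t^{-a}n(zt^{-a})$. The function $n$ is positive, bounded and continuous, and there are $K,L>0$ such that
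\begin{equation}\label{tails}
n(-z)\sim Kz^{-1-\alpha}\qquad\text{and}\qquad\log n(z)\sim-Lz^{\alpha/(\alpha-1)},\qquad z\to\infty;
\end{equation}
see Section 2.5 of \cite{Z}. In particular $n_t(z)\le C\min\{t^{-a},\,t|z|^{-1-\alpha}\}$. The function
$$G(t)=L\bigl((1+t)\,t^{-a}\bigr)^{\alpha/(\alpha-1)}$$
decreases strictly on $(0,t_*]$, where $t_*=1/(\alpha-1)>1$. Fix $\gamma$ with $G(t_*)<\gamma<G(1)$. For $x>0$, set $\eta=e^{-\gamma x}$ and consider the $\alpha$-stable process with drift
$$X_t=N_t-N'_{\eta t}-t.$$
Let $d_t$ be the density of $X_t$, and let $\tau_x$ be the hitting time of $x$. All limits below are taken as $x\to\infty$.

We first study
$$D_x(t)=\frac{x^\alpha}{\eta}\,d_{xt}(x)=\frac{x^\alpha}{\eta}\int_\RR n_{xt}(z)\,n_{\eta xt}\bigl(z-(1+t)x\bigr)\,dz.$$
For $0<t\le1$, we split the integral into three parts.
\begin{itemize}
\item On $z\le x/2$, we have uniformly
$$x^\alpha\eta^{-1}n_{\eta xt}(z-(1+t)x)=(K+o(1))\,t\,(1+t-z/x)^{-1-\alpha}.$$
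Since $N_{xt}/x\to0$ in probability, this part converges boundedly to $Kt(1+t)^{-1-\alpha}$.
\item The part $x/2<z\le(1+t)x-1$ is at most $Cx^{1+\alpha}\,\PP[N_1>x^{1-a}/2]$, which tends to zero.
\item On $z>(1+t)x-1$, write $n_{xt}(z)=z^{-1}w\,n(w)$, where $w=z(xt)^{-a}\ge2(1-1/x)\,x^{1-a}$. By (\ref{tails}), this part is at most $x^\alpha e^{(\gamma-G(1)+o(1))x}$ uniformly in $t$, and tends to zero.
\end{itemize}
On the other hand, for fixed $t>0$, keeping only $|z-(1+t)x|\le1$ in the integral gives $D_x(t)\ge e^{(\gamma-G(t)+o(1))x}$. This tends to infinity for $t$ near $t_*$. Using Fatou's lemma for the second statement, we have shown that
\begin{equation}\label{Dx}
\int_0^bD_x(t)\,dt\to K\int_0^b\frac{t\,dt}{(1+t)^{1+\alpha}}\quad(0<b\le1),\qquad\int_0^{t_*}D_x(t)\,dt\to\infty.
\end{equation}

Next, $d_t(0)=\int n_t(z)\,n_{\eta t}(z-t)\,dz$ converges to $n_t(t)$. It is at most $Ct^{-a}$, and splitting the integral at $z=t/2$ shows that it is also at most $Ct^{-\alpha}$, uniformly in $\eta\le1$. By dominated convergence, the finite measures $\kappa_x(dt)=x\,d_{xt}(0)\,dt$ converge weakly to $k\delta_0$, where $k=\int_0^\infty n_t(t)\,dt\in(0,\infty)$.

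Since $X$ has bounded continuous resolvent densities, Theorem 43.3 in \cite{Sa} gives
$$\int_0^\infty e^{-qt}d_t(x)\,dt=\EE[e^{-q\tau_x}]\int_0^\infty e^{-qt}d_t(0)\,dt,\qquad q>0.$$
Setting $F_x(b)=x^{\alpha-1}\eta^{-1}\,\PP[\tau_x\le bx]$ and inverting the Laplace transforms, we get
$$\int_0^bD_x(t)\,dt=\int_0^bF_x(b-t)\,\kappa_x(dt).$$
In particular, for all $b,\delta>0$,
$$\frac{1}{\kappa_x[0,\infty)}\int_0^bD_x(t)\,dt\le F_x(b)\le\frac1{\kappa_x[0,\delta]}\int_0^{b+\delta}D_x(t)\,dt.$$
By (\ref{Dx}), it follows that $F_x(t_*)\to\infty$, while
$$F_x(b)\to\frac Kk\int_0^b\frac{t\,dt}{(1+t)^{1+\alpha}},\qquad0<b<1.$$
This limit is strictly concave on $(a,1)$. Fix $a<b_1<b_2<b_3<1$. For large $x$, the slope of the chord of $F_x$ over $[b_2,b_3]$ is strictly smaller than the slopes over both $[b_1,b_2]$ and $[b_3,t_*]$. This cannot happen for a multiple of a unimodal distribution function.
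\end{proof}

\subsection{Final remarks}

(a) When $X$ is symmetric and $1<\alpha<2$, the process $|1-X|$ killed at $\tau$ is a positive self-similar Markov process. On $(0,\infty)$, the L\'evy density of its Lamperti process is proportional to
$$e^y(e^y-1)^{-1-\alpha}+e^y(e^y+1)^{-1-\alpha},$$
which decreases. Theorem \ref{T1} thus contains the symmetric case of \cite{LS1}, and extends it to $\int_0^\tau|1-X_t|^q\,dt$ for every $q>-\alpha$. Without symmetry $|1-X|$ is not Markov, which is why we went through (\ref{tau}).

\smallskip

(b) The proof of Theorem \ref{T1} uses no relation between $\phi$ and $\chi$. It shows that $J_\phi\times Y_\chi$ is unimodal as soon as the L\'evy measure of $\chi$ has a non-increasing density, whether or not $\phi$ and $\chi$ are the Wiener--Hopf factors of a L\'evy process.

\smallskip

(c) Theorem \ref{T3} (a) shows that some hypothesis is needed in Theorem \ref{T1}, but we have no necessary and sufficient condition on $\xi$. We have also not determined which negative powers of $\tau$ are unimodal when $\rho\alpha>1/2$. Finally, hitting times of points and of half-lines are now both known to be unimodal for strictly stable processes. Bounded intervals are not scale invariant, and they escape the present method.

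\end{document}
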